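\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigcor}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Compression in and beyond the metastable range]{Compression of Poincar\'e embeddings in and beyond the metastable range}
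\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the compression theorem for relative Poincar\'e embeddings of dimension $d$ and spine dimension $p\le d-3$ in the range $3p+3\le 2d$, and show that it fails for every pair $(d,p)$ outside this range. We also give a complete obstruction theory for compression in all codimensions at least three. For $4p+5\le 3d$ it consists of a single intersection invariant. Finally, we show that the collapse map on the space of Poincar\'e embeddings is $(2d-3p-3)$-connected.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In codimension at least three, surgery theory reduces the embedding problem for manifolds to the construction of a homotopy pushout of Poincar\'e pairs \cite[ch.~11]{Wall}. After source and target are multiplied by a large disk, the only obstruction to such a pushout comes from the Spivak fibrations. The difficulty lies in removing the disk again, one coordinate at a time. This is the \emph{compression problem}.

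For embeddings in a sphere or a disk, the problem was studied by Williams \cite{Williams} and Richter \cite{Richter}. Klein proved a compression theorem for an arbitrary ambient Poincar\'e space \cite[thm.~A]{K02}, and recently extended it to the relative setting \cite[thm.~A]{K26}. Both of Klein's theorems assume $3p+4\le 2d$, which is one dimension short of the metastable range $3p+3\le 2d$. The loss is inherited from the embedding theorem of \cite{K02b}. As noted in \cite[\S1.5]{K02}, a theorem of Hodgson avoids it for smooth manifolds.

Here we remove the loss for Poincar\'e spaces, show that the resulting range is optimal, and give the obstructions in the remaining dimensions. The proofs do not use the earlier embedding or compression theorems.

\subsection{Relative Poincar\'e embeddings}\label{subsec:setup}
We follow \cite{GK,K26}. Let $(P;\partial_0P,\partial_1P)$ and $(M;\partial_0M,\partial_1M)$ be finitely dominated Poincar\'e triads of dimension $d$ with $(\partial_0P,\partial_{01}P)=(\partial_0M,\partial_{01}M)$. We assume throughout that $P$ has \emph{homotopy spine dimension} $\le p$, where
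\[
p\le d-3 .
\]
This means that $(P,\partial_0P)$ is, up to homotopy, a retract of a CW pair of relative dimension $\le p$, and that $(P,\partial_1P)$ is $(d-p-1)$-connected. Set
\[
n=d-p-1\ge 2,\qquad A=\partial_1P,\qquad B=\partial_1P\cup_{\partial_{01}P}\partial_1M .
\]

Let $f\colon P\to M$ be a map which is the identity on $\partial_0P$. A \emph{complement} for $f$ is a factorization $B\to C\to M$ such that $(C;\partial_1P,\partial_1M)$ is a Poincar\'e triad and $P\cup_AC\to M$ is an equivalence. The fundamental class of $M$ then restricts to fundamental classes of $P$ and $C$ (by the sum theorem \cite[thm.~2.1]{WallPD} and the uniqueness of fundamental classes). An \emph{embedding} is a map $f$ together with a complement. Embeddings form a space $E(P,M)$, whose components are the \emph{concordance} classes. Its homotopy fiber $E_f(P,M)$ over $f$ is the space of complements for $f$ \cite[\S2]{GK}.

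\subsection{The Compression Theorem}
Let $I=[0,1]$ and $J=[1/3,2/3]$. An embedding with complement $C$ has a \emph{decompression}. This is an embedding $P\times J\to M\times I$, relative to $\partial_0P\times J$, whose complement is the fiberwise suspension $S_MC=M\cup_CM$. An embedding $P\times J\to M\times I$ \emph{compresses} if it is concordant to a decompression.

Consider an embedding $P\times J\to M\times I$ with complement $W$, and write $f\colon P\to M$ for its underlying map. The ends of $I$ and of $J$ give maps over $M$
\[
s_0,s_1\colon M\to W,\qquad j_0,j_1\colon P\to W .
\]
The \emph{link} $\lambda_i$ is the homotopy class of $j_i$ over $M$ and relative to $\partial_0P$. A \emph{trivialization} $\beta_i$ of $\lambda_i$ is a homotopy $j_i\simeq s_if$, over $M$ and relative to $\partial_0P$. The link of \cite{K26} is $\lambda_0$. Both links of a decompression are trivial.

\begin{bigthm}[Compression Theorem]\label{thm:A}
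Assume $3p+3\le 2d$. Then an embedding $P\times J\to M\times I$ compresses if and only if $\lambda_0$ is trivial.
\end{bigthm}

The first case not covered by \cite{K02,K26} is $(d,p)=(6,3)$, the middle dimension of a six-dimensional Poincar\'e space. The range cannot be improved in any dimension, even when $\partial_0P$ is empty.

\begin{bigthm}\label{thm:B}
Let $p\le d-3$ and $3p+3>2d$. Then there are compact smooth $d$-manifolds $P$ and $M$, with $\partial_0P=\emptyset$ and $P$ of homotopy spine dimension $\le p$, and a Poincar\'e embedding $P\times J\to M\times I$ which has trivial link $\lambda_0$ but does not compress.
\end{bigthm}

\subsection{Beyond the metastable range}
Let $\nu$ be the Spivak fibration of $M$. For a space $Y$ over $M$, write $H_d(M,Y;\nu)=\pi_d(M^\nu/Y^\nu)$. Fix a normal invariant $[M]\in H_d(M,\partial M;\nu)$.

Suppose that trivializations $\beta_0$ and $\beta_1$ are given. They determine a factorization $B\to Z_1\to M$, where $Z_1$ is the homotopy pullback of $s_0$ and $s_1$. Given a factorization $Z_k$, let
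\[
\mu_k\in H_d(M,P\cup_AZ_k;\nu)
\]
be the image of $[M]$. If $\mu_k=0$, then $[M]$ lifts to a class $x_k\in H_d(P\cup_AZ_k,\partial M;\nu)$. In \S\ref{sec:approx} we associate with $x_k$ a new factorization $Z_{k+1}$, so that $\mu_{k+1}$ is defined.

\begin{bigthm}\label{thm:C}
Let $k\ge1$ satisfy
\[
(2k+2)p+4k+1\le(2k+1)d .
\]
Then an embedding $P\times J\to M\times I$ compresses if and only if both links are trivial and $\beta_0,\beta_1,x_1,\dots,x_{k-1}$ can be chosen so that $\mu_1,\dots,\mu_k$ vanish.

In particular, if $4p+5\le 3d$, then it compresses if and only if there are trivializations $\beta_0,\beta_1$ with $\mu_1=0$.
\end{bigthm}

\begin{rem}
The inequality holds for all $p\le d-3$ as soon as $2k\ge d-5$. Thus Theorem \ref{thm:C} applies in every codimension $\ge3$. We do not claim that its range is optimal for each fixed $k$. The class $\mu_1$ is a product of two relative Euler classes (\S\ref{sec:links}), and may be regarded as the intersection in $W$ of the homotopies $\beta_0$ and $\beta_1$.
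\end{rem}

\subsection{The collapse map}
Fix $f$ and let $T=P\cup_AM$, the space denoted by $P/\!\!/\partial_1P$ in \cite{K26}. Let $\cF$ be the space of maps $M\to T$ over $M$ and under $\partial M$. A complement $C$ has a \emph{collapse}
\[
M\simeq P\cup_AC\longrightarrow P\cup_AM=T ,
\]
which is a point of $\cF$. Any $\alpha\in\cF$ carries $[M]$ to a class which restricts, by excision, to $H_d(P,\partial P;f^*\nu)$. Let $\cF^\times\subset\cF$ be the union of the components on which this restriction is a normal invariant for $P$. Collapses lie in $\cF^\times$.

\begin{bigthm}\label{thm:D}
Assume $3p+3\le 2d$. Then the collapse map $E_f(P,M)\to\cF^\times$ is $(2d-3p-3)$-connected.
\end{bigthm}

For $M=D^d$, the connectivity $2d-3p-4$ is recorded in \cite[\S1]{K17}. Let $I_f(P,M)$ be the space of \emph{immersions}, that is, the homotopy colimit of the spaces $E_f(P\times D^j,M\times D^j)$. Let $\cF^{\st}$ be the corresponding colimit of the spaces $\cF$. The next result sharpens \cite[thm.~C]{K26}.

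\begin{bigcor}\label{cor:E}
Assume $3p+3\le 2d$. Then the square
\[
\xymatrix{E_f(P,M)\ar[r]\ar[d]&\cF\ar[d]\\ I_f(P,M)\ar[r]&\cF^{\st}}
\]
is $(2d-3p-3)$-Cartesian. In particular, every desuspension of the stable collapse of an immersion is the collapse of an embedding which induces that immersion.
\end{bigcor}

In the first dimension outside the metastable range, the obstruction is an ordinary cohomology class. Let $V$ be the local system on $M$ given by $\pi_{n+1}$ of the fibers of $T\to M$. Let $S^2V$ be the quotient of $V\otimes V$ by the relations $a\otimes b=(-1)^nb\otimes a$.

\begin{add}\label{add:theta}
Assume $3p+2=2d$. Each $\alpha\in\cF^\times$ determines a class
\[
\theta(\alpha)\in H^p(P,\partial_0P;f^*S^2V)
\]
which vanishes if and only if $\alpha$ is homotopic to the collapse of a complement.
\end{add}

\subsection{Approximate complements}
The main tool is Theorem \ref{thm:half}. It says that a complement need only be constructed up to the middle dimension, provided that the normal invariant lifts to the approximation. The unwanted homology is then removed by passing repeatedly to the zero locus of a cohomology class, and Poincar\'e duality supplies the class at each step.

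The idea of repairing Poincar\'e duality by homotopy theory in the presence of a normal invariant goes back to Quinn's announcement \cite{Quinn}; no statement from it is used here. Lemma \ref{lem:browder} is a fiberwise form of a construction of Browder \cite{Browder}, as in \cite{K02,K17,K26}. Proposition \ref{prop:sigma} is related to the duality between links and Hopf invariants in \cite{KR}, and it uses Euler classes in the manner of \cite{KW}.

\begin{out}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:approx} treats approximate complements, and Section \ref{sec:links} computes $\mu_1$. Theorems \ref{thm:A} and \ref{thm:C} and the Addendum are proved in Section \ref{sec:AC}, Theorem \ref{thm:B} in Section \ref{sec:B}, and Theorem \ref{thm:D} and its corollary in Section \ref{sec:D}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

We work in the $\infty$-category of spaces, so pushouts, pullbacks and fibers are homotopy invariant. A map is \emph{$r$-connected} if its fibers are $(r-1)$-connected. A parametrized spectrum is \emph{$r$-connective} if its fibers have no homotopy below degree $r$. The sphere spectrum is $S$.

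\subsection{Twisted homology}
For a space $Y$ over $X$, let $\br Y$ be the parametrized spectrum over $X$ with fibers $\Sigma^\infty_+Y_x$. For a map $Y'\to Y$ over $X$, let $\br{Y,Y'}$ be the cofiber of $\br{Y'}\to\br Y$. For a parametrized spectrum $\cE$ over $X$, set
\[
H_j(Y,Y';\cE)=\pi_j\operatorname{colim}_X(\br{Y,Y'}\wedge\cE),\qquad
H^j(Y,Y';\cE)=[\br{Y,Y'},\Sigma^j\cE]_X .
\]
These groups depend only on the pullback of $\cE$ to $Y$, and we omit pullbacks from the notation. A stable spherical fibration $\nu$ is regarded as a parametrized spectrum with fiber $S$. We abbreviate $\nu\wedge\cE$ to $\nu\cE$.

The fiberwise join $Y*_XY'$ is the pushout of $Y\leftarrow Y\times_XY'\to Y'$. It satisfies
\[
\br{X,Y*_XY'}\simeq\br{X,Y}\wedge\br{X,Y'} .
\]
So a class $x\in H_d(X,Y\cup_{Y''}Y';\nu)$ maps to $H_d(X;\nu\wedge\br{X,Y}\wedge\br{X,Y'})$. Applying a cohomology class to the factor $\br{X,Y}$ defines the \emph{cap product}
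\[
x\cap{-}\colon H^j(X,Y;\cE)\to H_{d-j}(X,Y';\nu\cE).
\]
Like the ordinary cap product, it is natural and commutes up to sign with boundary maps.

If $(X;Y,Y')$ is a Poincar\'e triad, $x$ is called a \emph{normal invariant} when its Hurewicz image is a fundamental class. In that case $x\cap{-}$ is an isomorphism for every $\cE$ which is bounded below. Indeed, for Eilenberg--Mac Lane coefficients this is Poincar\'e duality. The general case follows by induction on the Postnikov tower of $\cE$, since in a given degree both sides vanish for highly connective coefficients.

\subsection{Factorizations}
A \emph{factorization} will mean a factorization $B\to Z\to M$ of the given map. Put
\[
N=P\cup_AB=P\cup_{\partial_0P}\partial M,\qquad \hat Z=P\cup_AZ=N\cup_BZ .
\]
There are evident maps $g\colon\hat Z\to M$ and $\kappa\colon\hat Z\to\hat M=T$, over $M$ and under $\partial M$. By excision, a class $x\in H_d(\hat Z,\partial M;\nu)$ has restrictions
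\[
x_P\in H_d(P,\partial P;\nu),\qquad x_Z\in H_d(Z,B;\nu).
\]
For $\cE$ over $M$, they give the usual ladder of long exact sequences, commutative up to sign:
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix{
H^j(Z,B;\cE)\ar[r]\ar[d]_{x_Z\cap}&H^j(\hat Z,\partial M;\cE)\ar[r]\ar[d]_{x\cap}&H^j(P,\partial_0P;\cE)\ar[d]^{x_P\cap}\\
H_{d-j}(Z;\nu\cE)\ar[r]&H_{d-j}(\hat Z;\nu\cE)\ar[r]&H_{d-j}(P,A;\nu\cE).
}}
\end{equation}

\begin{lem}[Compare {\cite[lem.~2.3]{K99}}]\label{lem:basic}
\begin{enumerate}[(a)]
\item Let $Z\to Z'$ be a map of factorizations which are $2$-connected over $M$. If $\hat Z\to\hat Z'$ is an equivalence, then so is $Z\to Z'$.
\item Let $C$ be a factorization such that $\hat C\to M$ is an equivalence. Then $C\to M$ is $n$-connected. If $[M]_P$ is a normal invariant, then $C$ is a complement.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Over $M$ we have $\br{Z',Z}\simeq\br{\hat Z',\hat Z}\simeq0$. So the map is a homology isomorphism on the fibers over $M$, and these are simply connected.

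(b) The map $C\to\hat C$ is a cobase change of $A\to P$, so it is $n$-connected. Hence every local system on $C$ comes from $M$. The five lemma, applied to \eqref{eq:ladder}, shows that $[M]_C$ induces duality for $(C,B)$. Its boundary restricts to fundamental classes of $A$ and $\partial_1M$, and so is a fundamental class of $B$. Finally, $C$ has the fundamental groupoid of $M$, and $(C,B)$ has the same equivariant chain complex as $(M,N)$. By Wall's criterion \cite{WallF}, $C$ is finitely dominated.
\end{proof}

The lemma applies to any pair of triads as in \S\ref{subsec:setup}, for instance to $P\times J$ and $M\times I$.

\section{Approximate complements}\label{sec:approx}

Fix $\alpha\in\cF^\times$. Parametrized spectra in this section are over $M$ unless stated otherwise.

\begin{defn}
An \emph{approximate complement} of \emph{level} $s\ge n+1$ is a factorization $Z$, with $Z\to M$ $n$-connected and $g\colon\hat Z\to M$ $s$-connected, together with a homotopy $\kappa\simeq\alpha g$ over $M$ and under $\partial M$.

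Let $\mu(Z)\in H_d(M,\hat Z;\nu)$ be the image of $[M]$. A \emph{fundamental class} for $Z$ is a class $x\in H_d(\hat Z,\partial M;\nu)$ with $g_*x=[M]$. One exists if and only if $\mu(Z)=0$.
\end{defn}

Let $Z$ be an approximate complement of level $s$, with a fundamental class $x$. Then $x_P=(\kappa_*x)_P=(\alpha_*[M])_P$ is a normal invariant.

Let $\cQ$ be the fiber of $\br{\hat Z}\to\br M=S$. It is $s$-connective. Let $\cC$ be the fiber of the map $S\to\br{T,M}\simeq\br{P,A}$ induced by $\alpha$. The homotopy $\kappa\simeq\alpha g$ gives a map of cofiber sequences
\begin{equation}\label{eq:C}
\vcenter{\xymatrix{
\br Z\ar[r]\ar[d]&\br{\hat Z}\ar[r]\ar[d]&\br{P,A}\ar@{=}[d]\\
\cC\ar[r]&S\ar[r]&\br{P,A}.
}}
\end{equation}
Hence $\cQ\to\br{\hat Z}$ lifts to a map $i\colon\cQ\to\br Z$. Since $\br{Z,B}\simeq\br{\hat Z,N}$, we have cofiber sequences
\[
\cQ\xrightarrow{\ i\ }\br Z\longrightarrow\cC,\qquad\qquad
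\cQ\xrightarrow{\ i\ }\br{Z,B}\xrightarrow{\ g\ }\br{M,N}.
\]

\begin{lem}\label{lem:h}
There is a unique class $h\in H^0(Z,B;\cQ)$ such that $h\circ i=\id$ and $x_Z\cap h$ lies in the image of
\[
i_*\colon H_d(M;\cQ\wedge\nu\cQ)\to H_d(Z;\nu\cQ).
\]
\end{lem}

\begin{proof}
Let $\psi$ be the composition
\[
H^j(Z,B;\cQ)\xrightarrow{x_Z\cap}H_{d-j}(Z;\nu\cQ)\longrightarrow H_{d-j}(M;\cC\wedge\nu\cQ).
\]
The second condition on $h$ says that $\psi(h)=0$. Precede the ladder \eqref{eq:ladder} by the map $g^*$ from the cohomology sequence of the triple $(M,N,\partial M)$, and follow it by the map induced by \eqref{eq:C}. The result is a ladder whose vertical maps are $\psi g^*$, $[M]\cap{-}$ and $x_P\cap{-}$. The last two are isomorphisms in all degrees, and therefore so is $\psi g^*$. It follows that $i^*$ maps the kernel of $\psi$ in degree zero isomorphically onto $[\cQ,\cQ]$.
\end{proof}

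Let $K\to M$ be the fibration with fibers $K_m=\Omega^\infty\cQ_m$, equipped with its zero section. Represent $h$ by a map $h\colon Z\to K$ over $M$, together with a null homotopy on $B$. Define
\[
Z^x=Z\times_KM ,
\]
the zero locus of $h$. The null homotopy makes $Z^x$ a factorization, and $Z^x$ inherits the homotopy $\kappa\simeq\alpha g$ from $Z$. In the notation of the introduction, $Z_{k+1}=Z_k^{x_k}$.

\begin{prop}\label{prop:step}
\begin{enumerate}[(i)]
\item The map $Z^x\to Z$ is $(s-1)$-connected, and $Z^x$ is an approximate complement of level $s+n-1$.
\item If $d\le 2s-1$, then $\mu(Z^x)=0$.
\item Let $C$ be a complement and $C\to Z$ a map of factorizations, and suppose that $x$ is the image of $[M]\in H_d(\hat C,\partial M;\nu)$. Then the map lifts to $Z^x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cD=\br{K,M}$, formed \emph{over $K$}. The tautological class in $H^0(K,M;\cQ)$ is a map $\epsilon\colon\cD\to\cQ$ over $K$. Let $\cR$ be its cofiber. On the fiber over $0\in K_m$, the map $\epsilon$ is the composition of counits
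\[
\Sigma^\infty\Sigma\Omega K_m\longrightarrow\Sigma^\infty K_m\longrightarrow\cQ_m .
\]
Since $K_m$ is $(s-1)$-connected, the first of these is $(2s-1)$-connected and the second is $2s$-connected. Hence $\cR$ is $2s$-connective. The pullback of $\cD$ along $h$ is $\br{Z,Z^x}$ formed over $Z$, and the class $h$ is the restriction of the pullback of $\epsilon$.

(i) The fibers of $Z^x\to Z$ are the spaces $\Omega K_m$. So this map is $(s-1)$-connected, and $Z^x\to M$ is $n$-connected. The fiber $\cQ'$ of $\br{\widehat{Z^x}}\to S$ is also the fiber of the composition
\[
a\colon\cQ\longrightarrow\br{\hat Z}\longrightarrow\br{\hat Z,\widehat{Z^x}}\simeq\br{Z,Z^x}.
\]
Now $\epsilon$ induces
\[
\rho\colon\br{Z,Z^x}\longrightarrow\br Z\wedge\cQ\longrightarrow\cQ ,
\]
and $\rho a=hi=\id$. Therefore $\Sigma\cQ'$ is the fiber of $\rho$. The fibers of the two maps which compose $\rho$ are $(2s-1)$-connective and $(s+n)$-connective, and $2s-1\ge s+n$. So $\cQ'$ is $(s+n-1)$-connective. The fibers of $\widehat{Z^x}\to M$ are simply connected, and the Hurewicz theorem gives the level.

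(ii) Let $z\in H_d(Z,Z^x;\nu)=H_d(Z;\nu\cD)$ be the image of $x_Z$. By excision, $z$ is the obstruction to lifting $x$ to $\widehat{Z^x}$, so it suffices to show that $z=0$. By the definition of the cap product, $\epsilon_*z=x_Z\cap h$. This class comes from $H_d(M;\cQ\wedge\nu\cQ)$, which is zero because $d<2s$. It remains to show that $\epsilon_*$ is injective on $H_d$, or equivalently that
\begin{equation}\label{eq:onto}
H_{d+1}(Z;\nu\cQ)\longrightarrow H_{d+1}(Z;\nu\cR)
\end{equation}
is onto. If $d\le2s-2$, the target is zero.

Suppose that $d=2s-1$. Let $\cR_Z$ be the parametrized spectrum over $M$ obtained by pushing $h^*\cR$ forward along $Z\to M$. It is $2s$-connective. We claim that
\begin{equation}\label{eq:fringe}
\cQ\wedge\cQ\xrightarrow{i\wedge\id}\br Z\wedge\cQ\longrightarrow\cR_Z
\end{equation}
is onto on $\pi_{2s}$ of each fiber. Its cofiber is then $(2s+1)$-connective, which shows that \eqref{eq:onto} is onto.

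To prove the claim, pass to the fiber over a point of $M$, and drop that point from the notation. The spaces $Z$ and $K$ are now simply connected, so $H_{2s}(Z;\cR)\cong H_{2s}(K;\cR)$. The spectrum $\operatorname{colim}_K\cR$ is the cofiber of the map
\[
\Sigma^\infty K\longrightarrow K_+\wedge\cQ\simeq\cQ\vee(K\wedge\cQ)
\]
induced by $\epsilon$. The first component of this map is the counit, which is $2s$-connected. Hence $\pi_{2s}(K\wedge\cQ)\to H_{2s}(K;\cR)$ is onto. Next consider
\[
\cQ\xrightarrow{\ i\ }\Sigma^\infty_+Z\xrightarrow{\ h\ }\Sigma^\infty_+K\simeq S\vee\Sigma^\infty K .
\]
Its first component is null, by the definition of $\cQ$. Its second component is a section of the counit, because $hi=\id$, and so is an isomorphism on $\pi_s$. Thus $\pi_{2s}(\cQ\wedge\cQ)$ maps isomorphically onto the summand $\pi_{2s}(K\wedge\cQ)$. This proves the claim about \eqref{eq:fringe}.

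(iii) The composition $\br{C,B}\to\br{Z,B}\to\br{M,N}$ is an equivalence. So there is a class $h'\in H^0(Z,B;\cQ)$ with $h'i=\id$ which vanishes on $(C,B)$. Since $x_Z$ comes from $(C,B)$, we have $x_Z\cap h'=0$. By Lemma \ref{lem:h}, $h'=h$. A null homotopy of $h|_C$ relative to $B$ is the required lift.
\end{proof}

\begin{thm}\label{thm:half}
Let $Z$ be an approximate complement of level $s$, where $d\le 2s-1$. If $\mu(Z)=0$, then there are a complement $C$ with collapse homotopic to $\alpha$ and a map of factorizations $C\to Z$.
\end{thm}

\begin{proof}
Parts (i) and (ii) of Proposition \ref{prop:step} can be applied repeatedly. They give a tower of approximate complements over $Z$ in which the levels, and the connectivities of the maps, tend to infinity. Let $C$ be its limit, taken among factorizations. The connectivity of the map from $C$ to the stages also tends to infinity, so $g\colon\hat C\to M$ is an equivalence. The inherited homotopy $\kappa\simeq\alpha g$ identifies $\kappa g^{-1}$ with $\alpha$. In particular $[M]_P$ is a normal invariant, and $C$ is a complement by Lemma \ref{lem:basic}(b).
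\end{proof}

\section{The two links}\label{sec:links}

The boundary of the complement $W$ of an embedding $P\times J\to M\times I$ is
\[
\partial W=U_0\cup_BU_1,\qquad U_i=M_i\cup_{\partial_0P}P=M_i\cup_{\partial M}N .
\]
Here $M_i$ is a copy of $M$, and $U_i\to W$ is given by $s_i$ and $j_i$. A trivialization $\beta_i$ is a factorization of $U_i\to W$ through $s_i$, relative to $M_i$. Gluing in $P\times J$ is the cobase change along $S_PA\to P$.

\begin{lem}\label{lem:browder}
A trivialization $\beta_0$ determines an equivalence $W\simeq T$. Under it, $s_0$ and $j_1$ become the inclusions of $M$ and $P$, and $s_1$ becomes a point $\alpha\in\cF^\times$. Every $\alpha\in\cF^\times$ arises in this way from an embedding $P\times J\to M\times I$ and a trivialization $\beta_0$.
\end{lem}

\begin{proof}
The trivialization factors $\partial W\to W$ through
\[
M_0\cup_BU_1\simeq T\cup_{\partial M}M_1 .
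\]
Since $T=S_PA\cup_PM$, gluing $P\times J$ to $T$ yields $M$. So $T\to W$ is an equivalence by Lemma \ref{lem:basic}(a), and $s_1$ is a point $\alpha\in\cF$. Conversely, any $\alpha\in\cF$ defines a map $\partial W\to T\cup_{\partial M}M_1\to T$, and we put $W=T$.

In either case, let $[W]$ and $y\times[J]$ be the restrictions of $[M]\times[I]$ to $W$ and to $P\times J$. By Lemma \ref{lem:basic}(b), it remains to show that $y=(\alpha_*[M])_P$. Up to a common sign, $\partial[W]$ restricts to $[M]$ and $-y$ on the two halves of $U_1$. Its image in
\[
H_d(T,M_0\cup_{\partial_{01}P}\partial_0P;\nu)\cong H_d(P,\partial P;\nu)
\]
is therefore $\pm((\alpha_*[M])_P-y)$. This image is zero, since $\partial[W]$ bounds in $W$.
\end{proof}

Fix $\beta_0$, and hence $\alpha$. Suppose that $\beta_1$ is also given. Then $\partial W\to W$ factors through $S_MB$, which makes $Z_1=M_0\times_WM_1$ a factorization. The tautological homotopy $s_0\simeq s_1$ on $Z_1$ and the homotopy $\beta_1$ on $N$ agree on $B$. Together they give a homotopy $\kappa\simeq\alpha g$.

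\begin{lem}\label{lem:Z1}
The space $Z_1$ is an approximate complement of level $2n$. There is an isomorphism
\[
H_d(M,\hat Z_1;\nu)\cong H_{d+1}(W,M_0*_WM_1;\nu)
\]
which carries $\mu_1=\mu(Z_1)$ to the image of $[W]$, up to sign.
\end{lem}

\begin{proof}
The maps $s_i$ are $n$-connected, and hence so is $Z_1\to M$. Their join $S_MZ_1=M_0*_WM_1\to W$ is $(2n+1)$-connected. Gluing in $P\times J$ turns this map into
\[
S_M\hat Z_1\simeq P\cup_{S_PA}S_MZ_1\longrightarrow M ,
\]
which is therefore also $(2n+1)$-connected. The fibers of $\hat Z_1\to M$ are simply connected, so $\hat Z_1\to M$ is $2n$-connected. Suspension and excision give
\[
H_d(M,\hat Z_1;\nu)\cong H_{d+1}(M,S_M\hat Z_1;\nu)\cong H_{d+1}(W,S_MZ_1;\nu).
\]
The first isomorphism takes the image of $[M]$ to that of $[M]\times[I]$, and the second takes the latter to that of $[W]$.
\end{proof}

We now let $\beta_1$ vary. Let $F_w$ be the fiber of $s_1$ over $w\in W$; it is $(n-1)$-connected. A trivialization $\beta_1$ is a section of $F$ along $j_1\colon P\to W$ which extends the given section on $\partial_0P$. Let $F^{\st}_w$ be the space of paths in $Q(SF_w)$ joining the two poles of the unreduced suspension $SF_w$. A \emph{stable trivialization} is a section of $F^{\st}$ along $j_1$ which extends the given section on $\partial_0P$. The natural map $F_w\to F_w^{\st}$ is equivalent to $F_w\to Q(F_w)$. By the Freudenthal theorem it is $(2n-1)$-connected.

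\begin{prop}\label{prop:sigma}
There is a stable trivialization $\sigma(\alpha)$, determined up to homotopy by $\alpha$, such that a trivialization $\beta_1$ has $\mu_1=0$ if and only if its stabilization is homotopic to $\sigma(\alpha)$.
\end{prop}

\begin{proof}
In this proof parametrized spectra are over $W$. Let $\cX=\br{W,M_1}$, whose fibers are $\Sigma^\infty SF_w$. Define $\Psi$ to be the composition
\[
H^j(W,U_1;\cX)\xrightarrow{[W]\cap}H_{d+1-j}(W,U_0;\nu\cX)\xrightarrow{\ \beta_0\ }H_{d+1-j}(W,M_0;\nu\cX).
\]
Consider the exact sequence of the triple $(W,U_1,M_1)$:
\[
\cdots\to H^{j-1}(P,\partial_0P;\cX)\xrightarrow{\ \delta\ }H^j(W,U_1;\cX)\longrightarrow H^j(W,M_1;\cX)\to\cdots.
\]
Cap products commute with boundary maps, and $\partial[W]$ restricts on $P\subset U_1$ to the normal invariant $\pm y$. So, up to sign, $\Psi\delta$ is the composition
\[
H^{j-1}(P,\partial_0P;\cX)\xrightarrow{y\cap}H_{d+1-j}(P,A;\nu\cX)\xrightarrow{\ j_1\ }H_{d+1-j}(W,M_0;\nu\cX).
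\]
The first map is an isomorphism by duality. The second is an isomorphism by excision, since $W\simeq P\cup_AM_0$. Hence $\delta$ is split injective in all degrees, and there is a unique class $\sigma\in H^0(W,U_1;\cX)$ which restricts to $\id\in H^0(W,M_1;\cX)$ and satisfies $\Psi(\sigma)=0$.

A stable trivialization is an extension to $U_1$ of the tautological null homotopy of $S\to\cX$ over $M_1$. Since $\delta$ is injective, homotopy classes of these correspond bijectively to the classes in $H^0(W,U_1;\cX)$ which restrict to $\id$. Let $\sigma(\alpha)$ correspond to $\sigma$.

A trivialization $\beta_i$ induces a map $e_i\colon\br{W,U_i}\to\br{W,M_i}$, and $e_1$ is the class of the stabilization of $\beta_1$. By Lemma \ref{lem:Z1}, $\pm\mu_1$ is obtained by applying $e_0\wedge e_1$ to the image of $[W]$ in $H_{d+1}(W;\nu\wedge\br{W,U_0}\wedge\br{W,U_1})$. By the definition of the cap product, this class is $\Psi(e_1)$. So $\mu_1=0$ if and only if $e_1=\sigma$.
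\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{sec:AC}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\mu_1,\dots,\mu_k$ vanish. By Lemma \ref{lem:Z1} and Proposition \ref{prop:step}(i), $Z_k$ has level $s=2n+(k-1)(n-1)$. The assumed inequality is equivalent to $d\le2s-1$. Theorem \ref{thm:half} gives a complement $C$ and maps of factorizations $C\to Z_k\to Z_1$. The composition
\[
S_MC\longrightarrow S_MZ_1\longrightarrow W
\]
is a map under $\partial W$ and over $M$ between two complements for $P\times J$. It is an equivalence by Lemma \ref{lem:basic}(a). So the embedding is concordant to the decompression of $C$.

Conversely, suppose that the embedding compresses. After transporting the complement along a homotopy of underlying maps, we may assume that $W=S_MC$, where $C$ is a complement for $f$. With the standard trivializations there is a map of factorizations $C\to Z_1$. Whenever $C$ maps to $Z_l$, the image $x_l$ of $[M]$ is a fundamental class. Then $\mu_l=0$, and $C$ maps to $Z_{l+1}$ by Proposition \ref{prop:step}(iii). By induction all the $\mu_l$ vanish.
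\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Necessity is clear. The inequality $3p+3\le2d$ is equivalent to $p\le2n-1$, and also to $d\le3n$. Choose a trivialization $\beta_0$. The map $F\to F^{\st}$ is $(2n-1)$-connected and $(P,\partial_0P)$ has dimension $\le2n-1$. Hence $\sigma(\alpha)$ is homotopic to the stabilization of a trivialization $\beta_1$. By Proposition \ref{prop:sigma}, $\mu_1=0$. Since $n\ge2$, we have $d\le3n\le4n-1$, and $d\le 4n-1$ is equivalent to $4p+5\le3d$. So Theorem \ref{thm:C} applies with $k=1$.
\end{proof}

The same argument keeps track of the collapse.

\begin{cor}\label{cor:collapse}
Let $\alpha\in\cF^\times$ and assume $4p+5\le3d$. Then $\alpha$ is homotopic to the collapse of a complement if and only if $\sigma(\alpha)$ is homotopic to the stabilization of a trivialization. This is always the case if $3p+3\le2d$.
\end{cor}

\begin{proof}
Realize $\alpha$ by Lemma \ref{lem:browder}. If $\beta_1$ stabilizes to $\sigma(\alpha)$, then $\mu(Z_1)=0$ and Theorem \ref{thm:half} applies. Conversely, let $C$ be a complement with a homotopy $\kappa\simeq\alpha g$. This homotopy restricts on $N$ to a trivialization $\beta_1$, and on $C$ to a map of factorizations $C\to Z_1$. So $\mu(Z_1)=0$, and $\beta_1$ stabilizes to $\sigma(\alpha)$. The last assertion was shown in the preceding proof.
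\end{proof}

\begin{proof}[Proof of Addendum \ref{add:theta}]
Here $p=2n$ and $d=3n+1\le4n-1$, so Corollary \ref{cor:collapse} applies. We have $\pi_n(F_w)=V$. The sequence $F_w\to Q(F_w)\to Q(D_2F_w)$, where $D_2$ is the quadratic construction, is $(3n-2)$-Cartesian \cite[thm.~1.11]{Milgram}. So the fiber of $F_w\to F_w^{\st}$ is $(2n-2)$-connected, and its homotopy group in degree $2n-1$ is $\pi_{2n}(D_2F_w)=S^2V$. Let $\theta(\alpha)$ be the primary obstruction to lifting $\sigma(\alpha)$ to $F$, relative to $\partial_0P$. For dimensional reasons it is the only obstruction.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

The example is built from the classical higher-dimensional Borromean rings (cf.~\cite{Haefliger}). The hypothesis says that $d\ge3n+1$. Put
\[
n_1=n_2=n,\qquad n_3=d-1-2n\ge n,\qquad p_i=d-1-n_i ,
\]
so that $2n\le p_i\le p$. In $\mathbb R^{n_1}\times\mathbb R^{n_2}\times\mathbb R^{n_3}\subset S^{d-1}$, consider the $p_i$-disks
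\[
\Delta_i=\{u_i=0,\ |u_{i+1}|^2+\tfrac14|u_{i+2}|^2\le1\},
\]
with indices modulo $3$. Their boundaries $L_i$ are disjoint, and we frame $L_i$ by means of $\Delta_i$. Since $\Delta_{i+1}$ misses $L_i$, any two of the $L_i$ bound disjoint framed disks in $D^d$.

Let $M$ be obtained from $D^d$ by attaching handles $H_i=D^{p_i}\times D^{n_i+1}$ along the $L_i$. Let $H_i'$ be a second copy of $H_i$, and set
\[
P=\coprod_iH_i'\cup H_i=\coprod_iS^{p_i}\times D^{n_i+1},\qquad\partial_0P=\emptyset .
\]
Then $P$ has homotopy spine dimension $\le p$. Let $f\colon P\to M$ be the identity on each $H_i$, and let it map each $H_i'$ into $D^d$.

\subsection{An embedding with trivial link}
By Lemma \ref{lem:browder}, it suffices to find a point $\alpha\in\cF^\times$. On $H_i$, let $\alpha$ be the inclusion $H_i\subset P\to T$. On $\partial M$ it is prescribed. It remains to extend $\alpha$ from $S^{d-1}$ to $D^d$. Let $T'$ be obtained by gluing each $H_i'$ to $D^d$ along $D^{p_i}\times S^{n_i}$, using $f$. It is a space over $D^d$ which maps to $T$, and $T'\simeq\bigvee_iS^{n_i+1}$. On $S^{d-1}$, the map $\alpha$ factors through $T'$ as the Pontryagin--Thom collapse of the framed link.

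By Hilton's theorem, $\pi_{d-1}(T')$ is a sum of groups $\pi_{d-1}(S^m)$ indexed by basic Whitehead products. A product which involves all three spheres has $m\ge n_1+n_2+n_3+1=d$, and contributes nothing. So an element of $\pi_{d-1}(T')$ is determined by its projections to the wedges of two spheres. For the collapse these projections vanish, since two-component sublinks bound disjoint framed disks. Hence $\alpha$ extends over $D^d$ with values in $T'$. It has local degree one on each $H_i$, so $\alpha\in\cF^\times$.

\subsection{The map $f$ does not embed}
We first find a nonzero triple cup product on $\partial M$. The disk $\Delta_3$ misses $L_2$. It meets $L_1$ transversely in the sphere $\{u_1=u_3=0,\ |u_2|=1\}$. Fix a unit vector $e\in\mathbb R^{n_3}$, and let
\[
G=\Delta_1\cap\{u_3=te,\ t\ge0\}.
\]
This is a half-disk of dimension $n+1$ which meets $L_2$ transversely in one point. The $n$-disk $G\cap L_1$ has boundary $\Delta_3\cap L_1$. Tube $\Delta_3$ along this $n$-disk, and cap off with a disk parallel to the core of $H_3$. The result is a copy of $S^n\times S^n$ in $\partial M$.

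One factor is a meridian of $L_1$. The other is a push-off of $\partial G$, and has linking number $\pm1$ with $L_2$. So the two factors are linearly independent in the rational homology of the link complement. They remain so in $\partial M$, which is obtained from the link complement by attaching cells of dimension $\ge2n\ge n+2$. Hence there are $a_1,a_2\in H^n(\partial M;\mathbb Q)$ with $a_1a_2\ne0$. By duality there is $a_3\in H^{n_3}(\partial M;\mathbb Q)$ with $\br{a_1a_2a_3,[\partial M]}\ne0$.

Suppose that $C$ is a complement for a map homotopic to $f$. The group $H_*(C,\partial P)\cong H_*(M,P)$ is concentrated in degree one. By duality, $H^*(C,\partial M)$ is concentrated in degree $d-1$. So the classes $a_i$, whose degrees are at most $d-5$, extend over $C$. The class $[\partial M]$ is homologous in $C$ to a sum of fundamental classes of the components $S^{p_i}\times S^{n_i}$ of $\partial P$. On a product of two spheres, any product of three classes of positive degree is zero. Therefore $\br{a_1a_2a_3,[\partial M]}=0$, a contradiction. So the embedding constructed above does not compress.\qed

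\section{Proof of Theorem \ref{thm:D} and Corollary \ref{cor:E}}\label{sec:D}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The collapse map is onto on components by Corollary \ref{cor:collapse}. Let $1\le k\le2d-3p-3$. Suppose given complements $C_t$ for $t\in S^{k-1}$, and an extension of the family of their collapses to a family $\alpha_t\in\cF^\times$ for $t\in D^k$. We must extend the family $C_t$ over $D^k$, so that the collapses are homotopic to $\alpha_t$ relative to $S^{k-1}$.

Let $C_\partial\to S^{k-1}$ be the fibration with fibers $C_t$. By Lemma \ref{lem:basic}(b), $C_\partial$ is a complement for $P\times S^{k-1}\to M\times S^{k-1}$. So $P'=P\times D^k$ and $M'=M\times D^k$ are Poincar\'e triads with
\begin{align*}
\partial_0P'=\partial_0M'&=\partial_0P\times D^k\cup P\times S^{k-1},\\
\partial_1P'&=A\times D^k,\\
\partial_1M'&=\partial_1M\times D^k\cup C_\partial .
\end{align*}
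Their dimension is $d+k$, the homotopy spine dimension of $P'$ is $\le p+k$, and $3(p+k)+3\le2(d+k)$. The maps $\alpha_t$ form a point $\alpha'$ of the space $\cF^\times$ for $P'\to M'$. By Corollary \ref{cor:collapse}, there is a complement $C'$ for $P'$ whose collapse is homotopic to $\alpha'$.

The boundary $B\times D^k\cup_{B\times S^{k-1}}C_\partial$ of $C'$ is the colimit of the diagram $t\mapsto C_t$ in the category of factorizations. Thus $C'$ is a cocone on this diagram. Each map $C_t\to C'$ is an equivalence, by Lemma \ref{lem:basic}(a). So the cocone is an extension of the family $C_t$ over the cone $D^k$ on $S^{k-1}$. In the same way, $\partial M'$ is the colimit of the $\hat C_t$ among spaces under $\partial M$. So the homotopy under $\partial M'$ from the collapse of $C'$ to $\alpha'$ is the required homotopy relative to $S^{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
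The triad $P\times D^j$ has dimension $d+j$ and homotopy spine dimension $\le p$. By Theorem \ref{thm:D}, its collapse map is $(2d+2j-3p-3)$-connected. Passing to the colimit, $I_f(P,M)\to\cF^{\st}$ is an equivalence onto a union of components. Membership in $\cF^\times$ is a homological condition, unaffected by suspension, so the preimage of these components in $\cF$ is $\cF^\times$. The homotopy pullback of $I_f(P,M)\to\cF^{\st}\leftarrow\cF$ is therefore $\cF^\times$, and Theorem \ref{thm:D} gives the result.
\end{proof}

\end{document}
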